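\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dfn}[1]{\textit{#1}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\OR}{OR}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pfaffian formulas for linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We call the Pfaffian of a skew-symmetric matrix of affine forms read-$k$ if the coefficient matrix of every variable has rank at most $2k$. The order of the matrix and its complex coefficients are arbitrary. The multivariate weight enumerator of the cycle space of a graph of genus $g$ is a sum of $4^g$ read-$1$ Pfaffians, and geometric representations of codes were introduced in order to extend this formula to all linear codes. We show that every such extension has exponentially many terms. For each fixed $k$, asymptotically good codes of length $n$ over any fixed finite field need $2^{\Omega(n)}$ read-$k$ Pfaffians. Good binary codes need $2^{n^{\Omega(1)}}$ of them even for $k=n^{1/2-\varepsilon}$. A bound exponential in the number of sites holds for the Ising model on the cubic lattice, for the Ising model on the square lattice in an external field, and for the Potts model with at least three states on the square lattice. These bounds use no complexity assumption.

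We also show that it is NP-complete to decide whether a binary code is the cycle space of a simplicial complex. Hence Loebl's question about these codes has no good characterization as an answer, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

2020 MSC: 94B05, 05C31, 68Q17, 82B20, 05E45

\section{Introduction}
\label{sec:intr}

The purpose of this paper is to show that the Pfaffian method does not extend from graphs on surfaces to general linear codes. Galluccio and Loebl~\cite{GL1,GL2} wrote the weight enumerator of the cycle space of a graph of genus $g$, which is equivalent to its Ising partition function, as a linear combination of $4^g$ Pfaffians. Loebl proposed to look for a similar theory for all codes, with simplicial complexes in the role of graphs. Ryt\'i\v{r}~\cite{R1,R2} made the first step. He represented every code over $GF(p)$, $p$ prime, as a punctured cycle space of a two-dimensional complex, in a way that determines the weight enumerator, and he applied this to the Potts model. The introduction of~\cite{R2} raises two problems that this construction leaves open. Which binary codes are cycle spaces of simplicial complexes? Do codes with a geometric representation admit a formula like that of Galluccio and Loebl? We give negative answers to both. Our main results concern the second problem, and they do not depend on how the matrices in the formula are constructed.

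We first fix the terminology. A \dfn{code} $\C$ of length $n$ is a linear subspace of $GF(q)^n$, and $\C^\perp$ is its dual. The \dfn{support} $\supp(c)$ of a word $c$ is the set of its non-zero coordinates. The \dfn{multivariate weight enumerator} is
$$W_\C(x_1,\dots,x_n):=\sum_{c\in\C}\ \prod_{i\in\supp(c)}x_i .$$
A family of codes is \dfn{asymptotically good} if the dimension and the minimum distance are both at least a fixed positive fraction of the length. The \dfn{cycle space} of a simplicial complex of dimension $d\geq1$ is the kernel over $GF(2)$ of the incidence matrix between its $(d-1)$-simplices and its $d$-simplices. Its coordinates are the $d$-simplices. As in~\cite{R2}, a two-dimensional complex is called a \dfn{triangular configuration}.

A \dfn{read-$k$ Pfaffian} is a polynomial
$$\Pf(A_0+x_1A_1+\dots+x_nA_n),$$
where the $A_i$ are complex skew-symmetric matrices of a common even order, and $A_1,\dots,A_n$ have rank at most $2k$. This includes all matrices in which each variable occurs in at most $k$ entries above the diagonal. It also includes the determinants $\det(B_0+\sum x_iB_i)$ in which $B_1,\dots,B_n$ have rank at most $k$. Read-$k$ Pfaffians are closed under multiplication by scalars and under substitution of constants. We write $\pf_k(f)$ for the least number of read-$k$ Pfaffians with sum $f$, and we put $\pf_k(\C):=\pf_k(W_\C)$. Some bound on $k$ is needed, because every polynomial is a single determinant if variables may be repeated freely~\cite{Val}.

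The MacWilliams identity~\cite{MS} reads
\begin{equation}
\label{eq:mw}
W_{\C^\perp}(x)=\frac1{|\C|}\sum_{c\in\C}\ \prod_{i\in\supp(c)}(1-x_i)\prod_{i\notin\supp(c)}\bigl(1+(q-1)x_i\bigr).
\end{equation}
Each term of this sum and each monomial of $W_\C$ is a read-$1$ Pfaffian. This gives the trivial bound
$$\pf_k(\C)\leq\min(|\C|,|\C^\perp|).$$

\subsection{Motivation}

The formula that one would like to generalize takes the following form in our notation.

\begin{thm}[Galluccio and Loebl~\cite{GL1,GL2}]
\label{thm:gl}
If $\C$ is the cycle space of a graph of orientable genus $g$, then $\pf_1(\C)\leq4^g$.
\end{thm}

The known lower bounds on the number of terms concern Pfaffians of a prescribed graph in which only the signs may vary. Loebl and Masbaum~\cite{LM} proved that $4^g$ terms are needed when the matrices come from admissible orientations of Fisher's blow-up of the graph. For perfect matchings, Junchaya, Miranda and Lucchesi~\cite{JML} proved that the required number of orientations is unbounded, and Pant and Singh~\cite{PS} found graphs of genus $g$ that need $(8/3)^g$ orientations. These results leave room for short formulas built from other auxiliary graphs, from complex weights, or from repeated variables. A theory based on simplicial complexes could use all of these.

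For general matrices, lower bounds are known for a single determinant. Aravind and Joglekar~\cite{AJ} studied the case $k=1$. Hrube\v{s} and Joglekar~\cite{HJ} gave an explicit multilinear polynomial in $n$ variables that is not a read-$k$ determinant for $k=o(\sqrt n/\log n)$. We know of no earlier exponential bound for sums of such determinants. The hardness theorems for the Ising and Potts models~\cite{Bar,Ist,Ver} speak against short formulas, but only under complexity assumptions.

Our method has several sources. We keep a small set of variables and study how the resulting polynomial depends on all the others, as in Nechiporuk's method~\cite{Nec} and in~\cite{HJ}. We measure this dependence by a space of partial derivatives, following Nisan and Wigderson~\cite{NW}. The two sets of variables are treated very unequally, an idea exploited in another setting in~\cite{LST}. Lemma~\ref{lem:key} is a counterpart of the fact that fermionic operators of low degree generate a small space from a Gaussian state. Reardon-Smith~\cite{RS} and Wei, Wu, Liu and Liu~\cite{WWLL} used this fact to prove exponential lower bounds on Gaussian rank. Their theorems do not apply here, because a read-$k$ Pfaffian is only a projection of a Gaussian state.

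\subsection{Main results}

\begin{thm}
\label{thm:codes}
For every prime power $q$ there is a constant $\beta$ with the following property. Let $\C$ be a non-zero code of length $n$ over $GF(q)$ with minimum distance at least $\delta n$, where $\delta>0$, and let $k\geq1$. Then
$$\min\bigl(\pf_k(\C),\pf_k(\C^\perp)\bigr)\geq 2^{\lfloor\dim\C/\Lambda\rfloor},$$
where $\Lambda=\lceil\beta(k/\delta)^2\ln^2(2k/\delta)\rceil$ if $q=2$, and $\Lambda=\lceil\beta(k/\delta)^{5q}\rceil$ if $q\geq3$.
\end{thm}

\begin{cor}
\label{cor:good}
In every asymptotically good family of codes over $GF(q)$ we have $\pf_k(\C)=2^{\Theta(n)}$ for each fixed $k$. If $q=2$ and $\varepsilon>0$ is fixed, then $\pf_k(\C)\geq2^{n^{\Omega(1)}}$ for all $k\leq n^{1/2-\varepsilon}$.
\end{cor}

A triangular representation of $\C$ in the sense of~\cite{R2} needs at least as many Pfaffians as $\C$ does, since $W_\C$ is obtained from its enumerator by setting the punctured variables to $1$. Simple topology does not help either.

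\begin{thm}
\label{thm:geom}
There are triangulations of a cube in $\mathbb R^3$, with an arbitrarily large number $n$ of triangles, such that the cycle space $\C$ of the $2$-skeleton satisfies $\pf_k(\C)=2^{\Theta(n)}$ for each fixed $k$.
\end{thm}

Over the fields other than $GF(2)$, a bounded number of Pfaffians is possible only for codes of bounded branch-width. The weight enumerators of such codes can already be computed by dynamic programming~\cite{Hli}. Here the branch-width of a code is that of the column matroid of its generator matrix.

\begin{thm}
\label{thm:bw}
Let $q\geq3$ and $k\geq1$ be fixed. The branch-width of a code $\C$ over $GF(q)$ is bounded by a function of $\pf_k(\C)$. Moreover, a class of codes over $GF(q)$ that is closed under puncturing and shortening and has unbounded branch-width contains codes of arbitrarily large length $n$ with $\pf_k(\C)=2^{\Theta(n)}$.
\end{thm}

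The last theorem concerns Loebl's question. For complexes of dimension one, recognition is possible in polynomial time by Tutte's algorithm~\cite{Tut}.

\begin{thm}
\label{thm:np}
It is NP-complete to decide whether a binary code, given by a generator matrix, is the cycle space of a triangular configuration. The same holds for simplicial complexes of unrestricted dimension.
\end{thm}

We do not characterize the binary codes with bounded $\pf_1$. Our lower bounds concern identities in all the variables, as does Theorem~\ref{thm:gl}. They make no claim about formulas that hold only when all the variables are equal.

\subsection{Potts model}

For a graph $G$, let $\C_q(G)$ be the row space over $GF(q)$ of its oriented incidence matrix. Up to a constant factor, its weight enumerator is the partition function of the $q$-state Potts model,
\begin{equation}
\label{eq:potts}
\sum_{\sigma:V(G)\to GF(q)}\ \prod_{\substack{uv\in E(G)\\ \sigma(u)\neq\sigma(v)}}x_{uv}.
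\end{equation}
The case $q=2$ is the Ising model, and $\C_2(G)^\perp$ is the cycle space of $G$. An external field that may vary from site to site corresponds to one extra vertex joined to all the others.

\begin{thm}
\label{thm:lattices}
Consider the following three cases:
\begin{enumerate}
\item[(a)] $q=2$ and $G$ is the $L\times L\times L$ grid;
\item[(b)] $q=2$ and $G$ is the $L\times L$ grid with one extra vertex joined to all the others;
\item[(c)] $q\geq3$ is a prime power and $G$ is the $L\times L$ grid.
\end{enumerate}
For every $k$ there is $c=c(q,k)>0$ such that, in each case and for all large $L$, both $\pf_k(\C_q(G))$ and $\pf_k(\C_q(G)^\perp)$ lie between $2^{c|V(G)|}$ and $q^{|V(G)|}$.
\end{thm}

Case (c) shows that Theorem~\ref{thm:gl} has no analogue for the Potts model even in genus zero. The genus of the cubic lattice is $O(L^3)$. So case (a) shows that $4^g$ cannot be replaced by $2^{o(g)}$, whatever matrices of bounded read are used.

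\section{Derivatives of Pfaffians}

\subsection{The dimension $D_a$}

\begin{definition}
Let $f$ be a complex polynomial and let $Z$ be a set of its variables. Write $f=f(y,z)$, where $z$ stands for the variables in $Z$ and $y$ for the others. For an integer $a\geq0$ put
$$D_a(f,Z):=\max_{y^0}\ \dim\operatorname{span}\bigl\{(\partial_y^\alpha f)(y^0,z) : |\alpha|\leq a\bigr\},$$
where the span is taken in $\mathbb C[z]$.
\end{definition}

This dimension is the rank of a matrix whose entries are polynomials in $y^0$. Hence the maximum is attained on a dense open set of points $y^0$.

\begin{prop}
\label{prop:basic}
The following hold.
\begin{enumerate}
\item[(i)] $D_a(f+g,Z)\leq D_a(f,Z)+D_a(g,Z)$.
\item[(ii)] Substituting constants for variables outside $Z$ does not increase $D_a(f,Z)$.
\item[(iii)] If $f$ and $f'$ have disjoint sets of variables, then $D_{a+a'}(ff',Z\cup Z')\geq D_a(f,Z)\,D_{a'}(f',Z')$.
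\item[(iv)] $D_a(W_\C,Z)=D_a(W_{\C^\perp},Z)$ for every code $\C$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (i) and (ii) are immediate. In (iii), the space for $ff'$ contains the tensor product of the spaces for $f$ and $f'$. For (iv), rewrite~\eqref{eq:mw} as
$$W_{\C^\perp}(x)=\frac1{|\C|}\prod_i\bigl(1+(q-1)x_i\bigr)\cdot W_\C(x'),\qquad x_i'=\frac{1-x_i}{1+(q-1)x_i}.$$
In the variables $z$, this operation is an invertible linear map on multilinear polynomials. In the variables $y$, near a generic point, it is a change of coordinates followed by multiplication by a non-vanishing function. By the chain rule, neither step changes the dimension.
\end{proof}

\subsection{Upper bound for one Pfaffian}

\begin{lem}
\label{lem:key}
Let $P$ be a read-$k$ Pfaffian, let $|Z|\leq m$, and let $1\leq a\leq km$. Then
$$D_a(P,Z)\leq\sum_{j=0}^a\binom{2km}{2j}\leq\Bigl(\frac{ekm}{a}\Bigr)^{2a}.$$
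\end{lem}
\begin{proof}
Let $N$ be the order of the matrices and let $V=\mathbb C^N$. We identify skew-symmetric matrices with elements of $\bigwedge^2V$. Write $\int\xi$ for the coefficient of the top exterior product of the standard basis in $\xi\in\bigwedge V$. Then $\Pf\omega=\int\exp\omega$.

For a non-singular $\omega$, let $\omega^*\in\bigwedge^2V^*$ be the element with matrix $-\omega^{-1}$. For every $\xi\in\bigwedge V$ we have
\begin{equation}
\label{eq:wick}
\int\exp(\omega)\wedge\xi=\Pf(\omega)\,\langle\exp\omega^*,\xi\rangle .
\end{equation}
To see this, choose a basis in which $\omega=\sum u_i\wedge v_i$, so that $\omega^*=\sum u_i^*\wedge v_i^*$. Both sides equal $\Pf\omega$ when $\xi$ is a product of distinct factors $u_i\wedge v_i$, and both vanish on the other basis monomials.

Now write $P=\Pf(\omega(y)+\eta(z))$, where $\eta(z)=\sum_{i\in Z}z_iA_i$. Let $U\subseteq V$ be the sum of the column spaces of the matrices $A_i$, $i\in Z$. Then $\dim U\leq2km$ and $\eta(z)\in\bigwedge^2U$.

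Fix $y^0$, and suppose first that $\omega(y^0)$ is non-singular. For $y$ near $y^0$, let $\kappa(y)\in\bigwedge^2U^*$ be the restriction of $\omega(y)^*$ to $U$. By~\eqref{eq:wick},
$$P(y,z)=\bigl\langle\,\Pf(\omega(y))\exp\kappa(y),\ \exp\eta(z)\,\bigr\rangle .$$
Forms of even degree commute, so differentiating $\exp\kappa(y)$ once multiplies it by a form of degree $2$. Therefore every derivative of order at most $a$ of $\Pf(\omega(y))\exp\kappa(y)$ at $y^0$ lies in the space
$$\exp\kappa(y^0)\wedge\bigoplus_{j=0}^{a}{\textstyle\bigwedge^{2j}}U^* .$$
This space has dimension at most $\sum_{j\leq a}\binom{2km}{2j}$. The derivatives of $P$ lie in its image under the fixed linear map $\theta\mapsto\langle\theta,\exp\eta(z)\rangle$.

If $\omega(y^0)$ is singular, we perturb $A_0$ to make it non-singular. An upper bound on the rank of a matrix is preserved in the limit. The last inequality of the lemma is the standard estimate $\sum_{i\leq s}\binom Mi\leq(eM/s)^s$ for $s\leq M$.
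\end{proof}

Together with Proposition~\ref{prop:basic}(i), the lemma gives the inequality behind all our lower bounds.

\begin{cor}
\label{cor:key}
If $|Z|\leq m$ and $1\leq a\leq km$, then $\pf_k(f)\geq D_a(f,Z)\,\bigl(a/(ekm)\bigr)^{2a}$.\qed
\end{cor}

Since this is a rank bound, it also holds when $f$ is only a limit of sums of a given number of read-$k$ Pfaffians.

\section{Weight enumerator}

Recall that an \dfn{information set} of $\C$ is a set $I$ of coordinates such that the restriction $\C\to GF(q)^I$ is a bijection.

\begin{prop}
\label{prop:supports}
Let $I$ be an information set of a code $\C$ over $GF(q)$, and let $Z$ be a set of coordinates disjoint from $I$. Put
$$\mathcal S_a:=\bigl\{\supp(c)\cap Z : c\in\C,\ |\supp(c)\cap I|\leq a\bigr\}.$$
Then $D_a(W_\C,Z)\geq|\mathcal S_a|/(q-1)^a$.
\end{prop}
\begin{proof}
Let $y^0$ be $0$ on $I$ and $1$ on the other coordinates outside $Z$. For $S\subseteq I$, the derivative of $W_\C$ with respect to the variables of $S$ equals, at $y^0$,
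$$\sum_{\substack{c\in\C\\ \supp(c)\cap I=S}}\ \prod_{i\in\supp(c)\cap Z}z_i .$$
This sum has $(q-1)^{|S|}$ terms, and they do not cancel. Consider these polynomials for $|S|\leq a$, and choose among them a basis of their span. The monomial of each set in $\mathcal S_a$ occurs in some member of the basis, and each member contains at most $(q-1)^a$ monomials.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:codes}}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Put $s=k/\delta\geq1$. If $\beta$ is large enough in terms of $q$, then $\Lambda\geq4/\delta$ and
\begin{equation}
\label{eq:lambda}
\Lambda\geq2(14s\ln\Lambda)^2\quad\text{if }q=2,\qquad
\Lambda^{1/q}\geq2(q-1)^2(7s\ln\Lambda)^4\quad\text{if }q\geq3.
\end{equation}
Let $a=\lfloor\dim\C/\Lambda\rfloor$. We may assume that $a\geq1$. Let $m=\lceil4a\ln\Lambda/\delta\rceil$, so that $2a\leq m\leq5a\ln\Lambda/\delta$.

Take an information set $I$ and $a$ disjoint blocks of size $\Lambda$ in it. Let $\mathcal A$ be the set of codewords that have exactly one entry $1$ in each block and vanish on the rest of $I$. Then $|\mathcal A|=\Lambda^a$. Two distinct words of $\mathcal A$ differ in at most $2a\leq\delta n/2$ coordinates of $I$. Hence they differ in at least $\delta n/2$ coordinates outside $I$.

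Choose $m$ coordinates outside $I$ independently and uniformly at random. Two given words of $\mathcal A$ agree on all of them with probability at most $e^{-\delta m/2}\leq\Lambda^{-2a}$, and there are fewer than $\Lambda^{2a}$ pairs. So there is a set $Z$, disjoint from $I$ and of size at most $m$, on which all words of $\mathcal A$ are distinct.

Let $q=2$. Then $|\mathcal S_a|\geq\Lambda^a$. By Proposition~\ref{prop:supports}, Corollary~\ref{cor:key} and~\eqref{eq:lambda},
$$\pf_k(\C)\geq\Bigl(\frac{\Lambda}{(14s\ln\Lambda)^2}\Bigr)^a\geq2^a .$$

Let $q\geq3$. Now distinct words can have the same support, and we pass to linear combinations. For each set $T$ of the form $\supp(c)\cap Z$ with $c\in\mathcal A$, fix one word $u_T\in\mathcal A$ that gives this set. To a word $c\in\mathcal A$ with $\supp(c)\cap Z=T$ we assign the list consisting of $T$ and of the sets $\supp(c-\lambda u_T)\cap Z$ for $\lambda\neq0$. These $q$ sets belong to $\mathcal S_{2a}$. For $i\in T$, exactly one of the last $q-1$ sets avoids $i$, and its parameter $\lambda$ satisfies $c_i=\lambda(u_T)_i$. So the list determines $c$ on $Z$, and therefore it determines $c$. Thus $|\mathcal S_{2a}|^q\geq\Lambda^a$. Proposition~\ref{prop:supports} and Corollary~\ref{cor:key}, with $2a$ in place of $a$, give
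$$\pf_k(\C)\geq\Bigl(\frac{\Lambda^{1/q}}{(q-1)^2(7s\ln\Lambda)^4}\Bigr)^a\geq2^a .$$
By Proposition~\ref{prop:basic}(iv), the same estimates hold for $\C^\perp$.
\end{proof}

Corollary~\ref{cor:good} follows from the theorem and the trivial upper bound.

\subsection{Codes of small covering radius}

For some codes the method determines the exponent.

\begin{prop}
Let $\C$ be a binary code of length $n$, dimension $n-m$ and covering radius $\rho\geq1$. Then
$$2^m\Bigl(\frac{\rho}{ekm}\Bigr)^{3\rho}\leq\pf_k(\C)\leq2^m .$$
\end{prop}
\begin{proof}
Let $Z$ be the complement of an information set, and note that $\rho\leq m$. Every vector supported in $Z$ is within distance $\rho$ of a codeword, and this codeword has weight at most $\rho$ on the information set. Hence $|\mathcal S_\rho|\sum_{j\leq\rho}\binom mj\geq2^m$. Apply Proposition~\ref{prop:supports} and Corollary~\ref{cor:key} with $a=\rho$.
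\end{proof}

So if $k$ is fixed and $\rho=o(m)$, as for the Hamming codes, then $\pf_k(\C)=|\C^\perp|^{1-o(1)}$. For these codes no formula of bounded read improves the exponent in the MacWilliams identity.

\section{Lattice models}

We write $W_G$ for the weight enumerator of $\C_q(G)$. Theorem~\ref{thm:lattices} rests on the following proposition.

\begin{prop}
\label{prop:rich}
For every $m\geq2$ and every prime power $q$ there is a graph $H_m$, with a set $Z$ of $m$ edges, such that $D_1(W_{H_m},Z)=2^m$. If $q\geq3$, then $H_m$ is planar. If $q=2$, then $H_m$ has a vertex $o$ such that $H_m-o$ is planar.
\end{prop}

The proof occupies Sections~\ref{sec:circuit}--\ref{sec:assembly}. It simulates a Boolean circuit by a spin system. Simulations of this kind are known for the Ising model in a field~\cite{CC} and, with quantum gates, for the planar Potts model with complex weights~\cite{AAEL}. We give a direct construction.

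\subsection{Planar circuit $N_m$}
\label{sec:circuit}

For $b\in\{0,1\}^m$ and a non-empty set $S\subseteq\{1,\dots,m\}$, let $\OR_S(b)$ be the disjunction of the bits $b_i$, $i\in S$. Take a circuit with inputs $b_1,\dots,b_m$ and one output $\OR_S(b)$ for each $S$. We use three kinds of gates, which we regard as relations on three wires:
$$\mathrm{COPY}=\{000,111\},\quad \mathrm{XOR}=\{000,011,101,110\},\quad \mathrm{OR}=\{000,011,101,111\}.$$
Draw the circuit in the plane and remove the crossings by the standard crossover~\cite{McC}: between two wires carrying $\alpha$ and $\alpha'$, compute $\gamma=\alpha\oplus\alpha'$, and then output $\gamma\oplus\alpha$ on the side of $\alpha$ and $\gamma\oplus\alpha'$ on the side of $\alpha'$.

The result is a plane graph $N_m$. Its edges are the wires, its vertices of degree three are the gates, and its leaves are the inputs and outputs. Each input $b$ extends in exactly one way to an assignment of bits to the wires that satisfies all the gates. Note that no gate contains a pattern with exactly one $1$.

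\subsection{Gates}

A \dfn{gadget} is a graph with complex edge weights, drawn in a disc, with some vertices on the boundary chosen as \dfn{terminals}. When $q=2$ we allow edges to one further vertex $o$, which is not drawn and has the fixed colour $0$. The \dfn{signature} of a gadget is the function of the colours of the terminals obtained by summing~\eqref{eq:potts} over the colours of the remaining vertices. A function is \dfn{realizable} if it is a limit of scalar multiples of signatures. A limit of realizable functions is realizable.

\begin{prop}
\label{prop:gate}
If $q=2$, then every function of three colours is realizable. If $q\geq3$, then every function of three colours that is invariant under permutations of the colours is realizable.
\end{prop}
\begin{proof}
In both cases we use a triangle on the terminals together with a central vertex joined to all three.

Let $q=2$, and join all four vertices to $o$ as well. For a nowhere zero function $f$ on $\{0,1\}^3$, let $\lambda(f)$ be the product of its values at the points of even weight divided by the product at the points of odd weight. The edges that avoid the centre contribute, after scaling, a factor $\gamma\prod\gamma_i^{b_i}\prod\gamma_{ij}^{b_i\oplus b_j}$. Since $2b_ib_j=b_i+b_j-(b_i\oplus b_j)$, this factor can be any nowhere zero function with $\lambda=1$. Give weight $2$ to the edges from the centre to the terminals, and weight $t$ to the edge from the centre to $o$. The centre then contributes $2^{|b|}+t\,2^{3-|b|}$, for which
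$$\lambda=\frac{(1+8t)(4+2t)^3}{(2+4t)^3(8+t)} .$$
This rational function of $t$ is not constant, so it takes all but finitely many values. As $\lambda$ is multiplicative, we obtain a dense set of functions.

Let $q\geq3$. Give each side of the triangle the bit $1$ if its ends have different colours, and the bit $0$ otherwise. An invariant function is a function on the five possible patterns $000,011,101,110,111$. For a nowhere zero $f$ put
$$\lambda(f)=\frac{f(000)\,f(111)^2}{f(011)\,f(101)\,f(110)} .$$
The triangle contributes, after scaling, a factor $\gamma\prod\gamma_i^{b_i}$, which can be any nowhere zero function with $\lambda=1$. Give weight $1/(1+t)$ to the three edges at the centre, and put $A=q+3t$. Up to a scalar, the centre contributes $A$ if the three colours are distinct, $A+t^2$ if exactly two are equal, and $A+3t^2+t^3$ if all are equal. Its value of $\lambda$ is
$$\frac{(A+3t^2+t^3)A^2}{(A+t^2)^3}.$$
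This rational function equals $1$ at $t=0$ and $0$ at $t=-q/3$. It is therefore not constant, and we conclude as before.
\end{proof}

\subsection{Wires}

In this subsection $q\geq3$. The \dfn{bit} of a pair of colours is $0$ if they are equal and $1$ otherwise. We need a gadget that transmits the bit of a pair and forgets the colours themselves.

Consider gadgets with terminals $u,v$ on the left and $u',v'$ on the right. Their signatures are matrices that act on functions of a pair of colours. Placing gadgets side by side multiplies the matrices, so a product of realizable matrices is realizable.

\begin{prop}
\label{prop:wire}
Let $E$ be the orthogonal projection onto the functions that depend only on the bit. Then $E$ is realizable. Its entry is $1/q$ if both pairs have bit $0$, it is $1/(q(q-1))$ if both have bit $1$, and it is $0$ otherwise.
\end{prop}
\begin{proof}
The entries are clear from the definition of $E$. Define the orthogonal projection $\Pi_1$ by
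$$(\Pi_1f)(u,u)=f(u,u),\qquad(\Pi_1f)(u,v)=\frac1{q-1}\sum_{v'\neq u}f(u,v')\quad\text{for }v\neq u .$$
An edge $uu'$ of weight $0$ forces $u=u'$, and the rest of the matrix is an invariant function of $u,v,v'$. So $\Pi_1$ is realizable by Proposition~\ref{prop:gate}. Let $\Pi_2$ be the same projection with the roles of $u$ and $v$ exchanged.

A function in the range of both projections depends, off the diagonal, only on $u$ and also only on $v$. Since $q\geq3$, it is constant off the diagonal. Hence $(\Pi_1\Pi_2)^j$ converges to the orthogonal projection $Q$ that keeps the diagonal values and replaces the other values by their mean. Thus $Q$ is realizable.

Let $(Tf)(u,v)=\sum_{u'\neq u}f(u',v)$. This operator is invertible. Both $T$ and $T^{-1}$ are realizable, by an edge $vv'$ of weight $0$ and a single edge $uu'$, whose weight tends to infinity in the case of $T$. We claim that
$$E=T^{-1}QTQ .$$
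The range of $E$ is invariant under $T$ and is fixed pointwise by $Q$, so the right side is the identity on it. Now let $f$ be orthogonal to this range. Then $Qf$ vanishes off the diagonal, and its diagonal values $h(u)$ satisfy $\sum_uh(u)=0$. The function $TQf$ vanishes on the diagonal and equals $h(v)$ at $(u,v)$ for $u\neq v$. Its mean off the diagonal is zero, so $QTQf=0$.
\end{proof}

\subsection{Construction of $H_m$}
\label{sec:assembly}

\begin{proof}[Proof of Proposition~\ref{prop:rich}]
We first assemble a network from realizable functions, following the drawing of $N_m$.

For $q=2$, put one vertex on each wire. At each gate, place the indicator function of its relation on the three wire vertices. Join the vertex of the $i$-th input wire to $o$ by an edge with variable $z_i$. Join the vertex of the output wire of $S$ to $o$ by an edge with variable $y_S$.

For $q\geq3$, replace each gate by three vertices that bound a triangle, with one side for each wire. In the triangle, place the indicator function of the relation, read on the bits of the sides. Replace the $i$-th input by an edge with variable $z_i$, and the output of $S$ by an edge with variable $y_S$. Along each wire, join the two corresponding pairs of vertices by a copy of $E$. The matrix $E$ depends only on the two bits and vanishes unless they agree. So the partition function becomes a sum over the satisfying assignments of $N_m$. Each assignment has positive weight, because each pattern of each gate is attained by some colouring of a triangle.

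In both cases the partition function of the network is
$$h(y,z)=\sum_{b\in\{0,1\}^m}w(b)\prod_{i=1}^mz_i^{b_i}\prod_{S\neq\emptyset}y_S^{\OR_S(b)},\qquad w(b)>0 .$$
At $y=(1,\dots,1)$, the polynomials $h$ and $\partial h/\partial y_S$ have the coefficient vectors $(w(b))_b$ and $(w(b)\OR_S(b))_b$. The functions $1$ and $1-\OR_S(b)=\prod_{i\in S}(1-b_i)$ form a basis of the functions on $\{0,1\}^m$. So these $2^m$ polynomials are linearly independent.

Linear independence is an open condition, and $h$ depends continuously on the functions placed in the network. We may therefore replace these functions by scalar multiples of signatures of actual gadgets and keep the independence. The resulting graph $H_m$ has the required planarity. Let $Z$ consist of the edges with variables $z_i$. Proposition~\ref{prop:basic}(ii) gives $D_1(W_{H_m},Z)\geq2^m$, and $2^m$ is the dimension of the space of multilinear polynomials in $z$.
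\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lattices}, \ref{thm:geom} and~\ref{thm:bw}}

By~\eqref{eq:potts}, setting $x_e=1$ deletes the edge $e$ and setting $x_e=0$ contracts it. So if $H$ is a minor of $G$, then $W_H$ is a constant multiple of a specialization of $W_G$.

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
The upper bound follows from $|\C_q(G)|\leq q^{|V(G)|}$. For the lower bound, fix $m\geq2$ with $2^m\geq2(ekm)^2$. Every planar graph is a minor of a large enough square grid~\cite{RST}.

In case (c), cut the grid into squares of a suitable fixed size. We find a minor that consists of $t=\Omega(L^2)$ disjoint copies of $H_m$. In case (b), first subdivide the edges of $H_m$ at $o$, so that they have distinct other ends. In the same way we find a minor that consists of $t=\Omega(L^2)$ copies of $H_m$ sharing only the vertex $o$. In case (a), take $\lfloor L/2\rfloor$ disjoint pairs of consecutive layers and contract one layer in each pair. This gives disjoint copies of the graph of case (b), and so $t=\Omega(L^3)$ copies of $H_m$.

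In every case $t=\Omega(|V(G)|)$, and the enumerator of the minor is the product of $t$ copies of $W_{H_m}$ in disjoint variables. Let $Z$ be the union of the $t$ distinguished sets of edges, so that $|Z|=mt$. Propositions~\ref{prop:basic} and~\ref{prop:rich} give $D_t(W_G,Z)\geq2^{mt}$. By Corollary~\ref{cor:key},
$$\pf_k(\C_q(G))\geq\Bigl(\frac{2^m}{(ekm)^2}\Bigr)^t\geq2^t .$$
The same bound holds for the dual code by Proposition~\ref{prop:basic}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Triangulate $[0,L]^3$ in the standard way, with six tetrahedra in each unit cube. There are $n=\Theta(L^3)$ triangles. Let $G$ be the dual graph, whose vertices are the tetrahedra and the exterior and whose edges are the triangles. The cube has trivial second homology, so the cycle space of the $2$-skeleton is spanned by the boundaries of the tetrahedra. Hence it equals $\C_2(G)$. Contracting the six tetrahedra of each unit cube shows that the $L\times L\times L$ grid is a minor of $G$. Now apply Theorem~\ref{thm:lattices}(a).
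\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
The number of codewords that vanish on a set $S$ of coordinates is $q^{\dim\C-r(S)}$, where $r$ is the rank function of the matroid of $\C$. So this matroid determines $W_\C$. Its minors are the matroids of the codes obtained by puncturing and shortening. These operations substitute $x_i=1$ and $x_i=0$ in $W_\C$, up to a constant factor, so they do not increase $\pf_k$.

Geelen, Gerards and Whittle~\cite{GGW} proved that, for all $q$ and $L$, every $GF(q)$-representable matroid of large enough branch-width has the cycle matroid of the $L\times L$ grid as a minor. The cycle matroid of a graph $G$ is the matroid of $\C_q(G)$. Both statements now follow from Theorem~\ref{thm:lattices}(c).
\end{proof}

\section{Recognition of cycle spaces}

In this section all codes are binary. We use two elementary facts. A non-zero word in the cycle space of a $d$-dimensional complex has weight at least $d+2$. For $d=2$, a word of weight $4$ is the boundary of a tetrahedron.

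\begin{proof}[Proof of Theorem~\ref{thm:np}]
Both problems are in NP. The zero code is the cycle space of disjoint triangles. For any other code of length $n$ we have $d\leq n-2$, and the list of the $d$-simplices is a certificate.

We reduce from $3$-colourability. Let $G$ be a simple graph with at least one edge. We define a code $\C_G$ by generators of weight $4$.
\begin{itemize}
\item Take one coordinate $t_0$. For each vertex $v$ of $G$, take three coordinates $t_v,t_v',t_v''$ and the generator with support $\{t_0,t_v,t_v',t_v''\}$.
\item For each edge $uv$, take seven new symbols and form the two \dfn{blocks} $\{c,w_1,w_2,a_1,a_2\}$ and $\{c,w_1,w_2,b_1,b_2\}$. Each triple contained in a block is a coordinate. The triple $\{c,a_1,a_2\}$ is identified with $t_u$, the triple $\{c,b_1,b_2\}$ is identified with $t_v$, and the other $17$ coordinates are new. For each $4$-subset of a block, take the generator formed by its four triples.
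\end{itemize}

\emph{A colouring gives a configuration.} Suppose that $G$ is properly coloured by the three edges of a triangle $t_0$. For each $v$, add a vertex $p_v$ and the three triangles that join it to the edges of $t_0$. Let $t_v$ be the one that contains the colour of $v$. For an edge $uv$, the triangles $t_u$ and $t_v$ share exactly one vertex. Call it $c$, call their other vertices $a_1,a_2$ and $b_1,b_2$, add new vertices $w_1,w_2$, and add all triangles of the two blocks. The triangles of the resulting configuration correspond bijectively to the coordinates, and all generators are cycles.

We check that they span the cycle space. Take any cycle and an edge $uv$ of $G$. If a triangle of the cycle contains $w_1$ or $w_2$ but not $c$, remove it by adding the generator that it spans together with $c$. After this, any triangle of the cycle through $w_i$ has the form $\{c,w_i,x\}$. It would be the only triangle of the cycle on the edge $w_ix$, so there is no such triangle. Do this for all edges of $G$. The remaining cycle contains, for each $v$, all or none of $t_v,t_v',t_v''$. Adding the generators of the vertices leaves a cycle contained in $\{t_0\}$, which is zero.

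\emph{A configuration gives a colouring.} Suppose that $\C_G$ is the cycle space of a triangular configuration. Every generator is the boundary of a tetrahedron. So $t_v$ shares exactly one edge with $t_0$, and we colour $v$ by this edge.

The generators of a block give five tetrahedra. Any two of them share a triangle, and these ten triangles are distinct. Two of the tetrahedra span a set of five vertices. Each of the other three has two distinct faces inside this set, and so lies in it. Hence the five tetrahedra are the $4$-subsets of a $5$-set, and the ten coordinates of the block are its triples.

For an edge $uv$, let $X$ and $X'$ be the $5$-sets of its two blocks, and let $\tau$ be the triangle of the coordinate $\{c,w_1,w_2\}$. No generator of the first block contains both $t_u$ and $\tau$, so these triangles share exactly one vertex. Further, $X\cap X'=\tau$. Indeed, another common vertex would form with an edge of $\tau$ a second triangle common to both blocks, while the blocks have only one coordinate in common. Therefore $t_u\cap t_v\subseteq t_u\cap\tau$ has at most one vertex, and $u$ and $v$ have different colours. This proves the first statement.

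\emph{Other dimensions.} It remains to show that $\C_G$ is never the cycle space of a complex of dimension $d\neq2$. The words of weight $4$ exclude $d\geq3$. The generators of a block span a copy of the cut space of $K_5$, as one sees by replacing each triple by its complement in the block. Each non-zero word of this space has weight at least $4$, and only two coordinates of the block occur in other generators.

Consider a sum of generators that is supported in one block. By the last remark, its part from every other block is zero. Then it uses no generator of a vertex $v$, because of the coordinate $t_v'$. So shortening $\C_G$ to one block gives exactly the cut space of $K_5$. Shortening the cycle space of a graph gives the cycle space of a subgraph. By Whitney's theorem~\cite{Whi}, the cut space of the non-planar graph $K_5$ is not the cycle space of any graph. This excludes $d=1$.
\end{proof}

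\end{document}
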